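# Rotational invariance and the critical dynamics of active membranes: exact exponents and a minimum speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** A membrane pushed along its normal by embedded activators has three regimes of diffusive scaling. Cagnetta, Škultéty, Evans and Marenduzzo found a one-loop fixed point in the first, a runaway flow in the second and no renormalizable theory in the third. We show that rotational invariance fixes their leading couplings in terms of one function, the velocity $V(\rho)$ at activator density $\rho$, and requires a dilution term that their expansion omits. This changes all three conclusions. At $V=V'=0$, the exponents $z=2$ and $\chi=2-d$ hold to all orders, the fixed point needs no further tuning for $4/3<d\le2$, and the squared width grows as $\ln^2L$ in $d=2$. Near $V=0$, dilution is the leading nonlinearity and is not renormalized at any order. We solve this theory when its two relaxation rates are widely separated. For $d<4$ a flat membrane then has a minimum speed $V_*$, and in $d=2$ it develops self-excited waves at $\tfrac54V_*$. On the line $V'=0$ the upper critical dimension is six, and the leading theory has an exact Gibbs measure. The line is a spinodal which ends at an Ising point.

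## I. INTRODUCTION

Proteins in a cell membrane exert forces on it and are transported by the motion they cause. Theories of a height field $h$ coupled to an activator density $\rho$ explain how this feedback produces enhanced fluctuations, waves and instabilities [1–4]. It is natural to ask which of these properties are universal.

The renormalization group (RG) classification of such theories is due to Cagnetta *et al.* [5,6]. It rests on two linear couplings: $a_h$, the response of the velocity to the density, and $a_\phi$, the response of the activator current to the slope. For $a_ha_\phi>0$ the scaling is acoustic. The three ways of reaching $a_ha_\phi=0$ define the active KPZ, curvotactic and passive sliders regimes, none of which was solved. Later RG work on moving membranes has added anisotropy or an ambient fluid, but for a height field alone [7].

Here we determine the behavior of these three regimes. We start from the same covariant dynamics as Ref. [5], and impose its full rotational symmetry, as is done for single-field growth equations [8]. The symmetry removes two couplings at zero velocity. It also restores a term that describes the dilution of activators by the growth of area. This term is familiar from covariant hydrodynamics [4,9], but to our knowledge its effect on critical behavior has not been studied. Table I summarizes the outcome.

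| Regime | Refs. [5,6] | This work |
|---|---|---|
| Active KPZ, $V=V'=0$ | One-loop fixed point, unstable to the KPZ coupling | Exact exponents and cumulants; stable for $4/3<d\le2$ |
| Curvotactic, $V=0$ | Runaway flow; conjectured strong-coupling fixed point | Different vertex; minimum speed and self-excited waves in a solvable limit |
| Passive sliders, $V'=0$ | $d_c=2$; not renormalizable | $d_c=6$; Gibbs measure; spinodal with an Ising end point |

*Table I. The diffusive regimes. Here $d_c$ is the upper critical dimension.*

The material is arranged as follows.

- i) Section II derives the equations of motion and the exact relations between their couplings.
- ii) Section III solves the active KPZ regime.
- iii) Section IV treats the stalling membrane, first near $d=4$ and then in a limit which is solvable for any $d<4$.
- iv) Section V treats the passive sliders line.

Section VI states what remains open. We work throughout at the level of perturbative field theory, and assume as usual that coarse-graining preserves locality, symmetries and conservation laws.

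## II. EQUATIONS OF MOTION AND RELATIONS BETWEEN THE COUPLINGS

### A. Covariant equations

Consider a $d$-dimensional membrane of height $h(\mathbf x,t)$, with $g=1+(\nabla h)^2$ and curvature $H=\nabla\cdot(\nabla h/\sqrt g)$. Let $v$ be its normal velocity, and $\mathbf j$ the tangential activator current relative to the normal motion. Kinematics and number conservation give [5,9]

$$
\partial_th=\sqrt g\,v,\qquad \partial_t(\sqrt g\rho)=\nabla\cdot(\rho v\nabla h)-\nabla\cdot(\sqrt g\,\mathbf j).\tag{1}
$$

Rotational invariance requires $v$ to be a scalar and $\mathbf j$ a tangent vector, both built from $\rho$, the curvature tensor and the surface gradient $\nabla_s$:

$$
\begin{aligned}
v&=V(\rho)+\nu_hH-c_h\nabla_s^2\rho+\dots+\sqrt{2D_h}\,\xi_n,\\
\mathbf j&=-\nu_\phi\nabla_s\rho+c_\phi\nabla_sH+\dots-\sqrt{2D_\phi}\,\boldsymbol\xi .
\end{aligned}\tag{2}
$$

The noises are independent, Gaussian and white. Inserting $\partial_t\sqrt g=\nabla h\cdot\nabla(\sqrt g\,v)/\sqrt g$ in Eq. (1) gives

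$$
\partial_t\rho=\rho vH+\frac{v}{\sqrt g}\nabla h\cdot\nabla\rho-\nabla_s\cdot\mathbf j.\tag{3}
$$

### B. Small fluctuations and the dilution term

Set $\rho=\rho_0+\phi$ and $v=V+\delta v$, with $V$ and its derivatives evaluated at $\rho_0$. To second order in the fields,

$$
\begin{aligned}
\partial_th&=V+\delta v+\tfrac12V(\nabla h)^2,\\
\partial_t\phi&=\rho_0V\nabla^2h+V\nabla\cdot(\phi\nabla h)+\rho_0\,\delta v\,\nabla^2h-\nabla\cdot\mathbf j .
\end{aligned}\tag{4}
$$

In the notation of Ref. [5], $a_h=V'$, $\alpha=V''$, $\lambda=V$ and $a_\phi=\rho_0V$.

Equation (4) differs in three ways from the model renormalized there, their Eq. (13). It contains the dilution term $\rho_0\,\delta v\,\nabla^2h$. The KPZ coupling $\lambda$ is not independent of $a_\phi$. Finally, their current $\kappa[\tfrac12\nabla(\nabla h)^2-\nabla h\nabla^2h]$ is absent, because it depends on the slope relative to the reference plane and cannot come from Eq. (2).

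### C. Exact identities

These relations are not spoiled by fluctuations. Take a homogeneous, isotropic stationary state with $\bar\rho$ activators per unit area of its mean plane, and let $\bar V(\bar\rho)$ be its true mean velocity. By isotropy, the activators move on average along the normal to that plane.

Rotating this state gives another stationary state, with slope $\mathbf m$ and projected density $n=\bar\rho\sqrt{1+m^2}$. Its growth rate and horizontal particle flux are exactly

$$
\partial_th=\sqrt{1+m^2}\;\bar V\!\left(\frac n{\sqrt{1+m^2}}\right),\qquad \mathbf j_n=-\frac{n\bar V\,\mathbf m}{\sqrt{1+m^2}}.\tag{5}
$$

Expand about $n=\rho_0$ and $\mathbf m=0$. The macroscopic coefficients of $\nabla^2h$ in $\partial_tn$, of $\tfrac12(\nabla h)^2$ in $\partial_th$, and of $\nabla\cdot(\delta n\nabla h)$ in $\partial_tn$ are, respectively,

$$
a_\phi=\rho_0\bar V,\qquad \lambda_h=\bar V-\rho_0\bar V',\qquad \lambda_n=\bar V+\rho_0\bar V'.\tag{6}
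$$

The tilt symmetry of Ref. [5] would give $\lambda_h=\lambda_n$. It misses the fact that a rotation changes the projected density. On the line $a_\phi=0$ the two couplings are in fact opposite, and at $a_h=a_\phi=0$ both vanish.

## III. EXACT SCALING OF THE ACTIVE KPZ MODEL

### A. Structure factor and cumulants

At $V=V'=0$, Eq. (6) leaves one nonlinearity that is marginal in $d=2$:

$$
\partial_th=\nu_h\nabla^2h+\tfrac\alpha2\left(\phi^2-\langle\phi^2\rangle\right)+\sqrt{2D_h}\,\xi_n,\qquad
\partial_t\phi=\nu_\phi\nabla^2\phi+\sqrt{2D_\phi}\,\nabla\cdot\boldsymbol\xi .\tag{7}
$$

The density is Gaussian, with covariance $S_0G(\mathbf x,\nu_\phi|t|)$, where $S_0=D_\phi/\nu_\phi$ and $G(\mathbf x,\tau)=(4\pi\tau)^{-d/2}e^{-x^2/4\tau}$. The height is linear in $\phi^2$, so every correlation function is a finite sum of Wick contractions.

Write $\int_{\mathbf q}=\int d^dq/(2\pi)^d$. Mode $\mathbf k$ of $\phi^2$ has covariance $2S_0^2\int_{\mathbf q}e^{-\nu_\phi(2q^2+k^2/2)|t|}$. Using $\int_0^\infty\!\int_0^\infty e^{-a(s+s')-b|s-s'|}ds\,ds'=1/[a(a+b)]$, we obtain the stationary structure factor

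$$
S_h(k)=\frac{D_h}{\nu_hk^2}+\frac{\alpha^2S_0^2}{4\nu_h\nu_\phi k^2}\int_{\mathbf q}\frac1{q^2+\theta^2k^2},\qquad \theta^2=\frac14+\frac{\nu_h}{2\nu_\phi}.\tag{8}
$$

For $d<2$ and small $k$ this becomes

$$
S_h(k)\simeq\frac{\alpha^2S_0^2\,\Gamma(1-d/2)\,\theta^{d-2}}{4\nu_h\nu_\phi(4\pi)^{d/2}}\;k^{d-4}.\tag{9}
$$

Comparison with $k^{-d-2\chi}$ gives $\chi=2-d$. All rates are proportional to $k^2$, so $z=2$. The one-loop exponents of Ref. [5] are therefore exact.

In $d=2$ the integral in Eq. (8) is $(2\pi)^{-1}\ln(\Lambda/\theta k)$, with $\Lambda$ the cutoff. The squared width of a membrane of size $L$ is then

$$
\mathcal W^2=\int_{k>1/L}S_h(k)\simeq\frac{\alpha^2S_0^2}{32\pi^2\nu_h\nu_\phi}\,\ln^2(\Lambda L).\tag{10}
$$

For $d<2$ the fixed point is not Gaussian. Start from a flat membrane with stationary $\phi$, and drop the subleading $D_h$. By Wick's theorem, the cumulant of $h(\mathbf 0,t)$ of order $m\ge2$ is a single ring,

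$$
\langle h^m\rangle_c=\frac{(m-1)!}{2}(\alpha S_0)^m\prod_{i=1}^m\int_0^t\!ds_i\!\int\! d^dx_i\;G(\mathbf x_i,\nu_hs_i)\,G(\mathbf x_i-\mathbf x_{i+1},\nu_\phi|s_i-s_{i+1}|),\tag{11}
$$

with cyclic indices. For $m=2$ the spatial integrals are bounded by a constant times $|s_1-s_2|^{-d/2}(s_1+s_2)^{-d/2}$, which is integrable for $d<2$. The ring is the trace of the $m$th power of a positive operator, so it converges for every $m\ge2$.

Rescaling gives $\langle h^m\rangle_c\propto t^{m(2-d)/2}$, and the integrand is positive. All normalized cumulants are thus nonzero constants, fixed by $\nu_h/\nu_\phi$ and the sign of $\alpha$. Such laws are known from non-central limit theorems for Gaussian fields [10].

### B. Stability of the fixed point

Under $x\to bx$ the fields scale as $h\sim b^{2-d}$ and $\phi\sim b^{-d/2}$. The terms of the two equations in (7) scale as $b^{-d}$ and $b^{-2-d/2}$. Dimensions of products add, up to possible logarithms, because their correlations are again finite Wick sums. A perturbation then grows as $b^y$, with $y$ given in Table II.

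| Perturbation | $y$ |
|---|---|
| $V$ | $d$ |
| $V'\phi$ | $d/2$ |
| $\lambda(\nabla h)^2$, $\lambda\nabla\cdot(\phi\nabla h)$ | $2-d$ |
| Height noise | $(d-2)/2$ |
| Dilution, $\partial_th\,\nabla^2h$ | $2-3d/2$ |
| $c_\phi\nabla^4h$, or an extra factor of $\phi$ | $-d/2$ |
| $c_h\nabla^2\phi$ | $d/2-2$ |
| An extra factor of curvature | $-d$ |
| An extra factor of $(\nabla h)^2$ | $2-2d$ |

*Table II. Exact eigenvalues at the fixed point of Eq. (7).*

The first two entries are tuned to zero by the definition of the regime. The third is the unstable direction found in Ref. [5], and Eq. (6) sets its coefficient to zero as well. Every remaining entry is negative for $4/3<d<2$. In $d=2$ the height noise is marginal, but it adds only a single logarithm to Eq. (10).

Equations (9) and (10), with macroscopic coefficients, therefore give the asymptotic behavior of the full covariant model for $4/3<d\le2$. Below $d=4/3$ dilution is relevant, so the value $\chi=1$ extrapolated to $d=1$ in Ref. [5] describes only a crossover.

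## IV. RENORMALIZATION OF THE STALLING MEMBRANE

### A. Power counting and minimal model

Let $\rho_0$ be a density at which $V=0$ and $a_h\neq0$. The linear theory gives $h\sim b^{(4-d)/2}$, $\phi\sim b^{-d/2}$ and $z=2$, with $D_h$ and $c_h$ irrelevant [5].

The dilution term has $y=(4-d)/2$. Every other nonlinearity in Eqs. (1)–(3) multiplies a retained term by further factors. A factor of $\phi$ or of curvature lowers $y$ by $d/2$, and a pair of slopes lowers it by $d-2$. Dilution is thus the only marginal coupling at $d=4$. For any $d<4$ it is the only one that survives in the weak-noise scaling limit, where slopes remain small.

We keep $\partial_th=v=a_h\phi+\nu_h\nabla^2h$ and eliminate $\phi$ from Eq. (4):

$$
\partial_t^2h=\nu\nabla^2\partial_th-B\nabla^4h+\mu\,\partial_th\,\nabla^2h+\sqrt{2D}\,\nabla\cdot\boldsymbol\xi .\tag{12}
$$

The coefficients are

$$
\nu=\nu_h+\nu_\phi,\qquad B=\nu_h\nu_\phi+a_hc_\phi,\qquad \mu=\rho_0a_h,\qquad D=a_h^2D_\phi .
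$$

We assume $\nu,B>0$, and define $T=D/\nu$ and $w_0=B/\nu^2$. The linear modes at stall are non-oscillatory exactly when $w_0\le1/4$. This always holds if $c_\phi=0$.

In this section $V$ denotes the mean of $v$. Substituting $h\to Vt+h$ shows that it acts as a tension $\sigma=\mu V$. Number conservation survives in the identity

$$
v\nabla^2h=\nabla\cdot(v\nabla h)-\tfrac12\partial_t(\nabla h)^2 .\tag{13}
$$

The spatial average of $\mu v+\tfrac12\mu^2(\nabla h)^2$ is therefore a constant $\sigma_0$, set by the number of activators.

Equation (13) contains a feedback which is destabilizing for either sign of $\mu$. Roughening dilutes the activators, which lowers the speed and the tension, and this increases the roughness.

### B. Degree of divergence and absence of vertex corrections

The response functional of Eq. (12) is

$$
S=\int d^dx\,dt\left\{\tilde v\left[M\partial_t^2h-\nu\nabla^2\partial_th+B\nabla^4h-\mu\,\partial_th\nabla^2h\right]-D(\nabla\tilde v)^2\right\},\tag{14}
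$$

with bare value $M=1$. At $d=4$ the fields $h$ and $\tilde v$ have dimensions $0$ and $2$. A vertex function with $N$ legs $h$ and $\tilde N\ge1$ legs $\tilde v$ has primitive degree of divergence $6-2\tilde N$.

Label the response leg of the cubic vertex by $0$, and the other legs by $1$ and $2$. Frequencies and wavevectors sum to zero, so the vertex is proportional to

$$
\omega_1k_2^2+\omega_2k_1^2=\omega_1\,\mathbf k_0\cdot(\mathbf k_1-\mathbf k_2)-\omega_0k_1^2 .\tag{15}
$$

In an irreducible loop diagram each vertex has at most one external leg. By the left side of Eq. (15), each external $h$ brings its own factor $\omega$ or $k^2$. By the right side, each external $\tilde v$ brings its own factor $\mathbf k$ or $\omega$. The remaining integral has degree

$$
\delta\le6-3\tilde N-2N .\tag{16}
$$

The one-point function vanishes, because its external frequency and wavevector are zero. The only divergent cases are then $(\tilde N,N)=(1,1)$, with structures $\omega^2$, $\omega k^2$ and $k^4$, and $(2,0)$, with structure $k^2$.

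Hence, to all orders, only $M$, $\nu$, $B$ and $D$ are renormalized. The vertex $\mu$ is not, the couplings $\lambda$ and $\kappa$ are never generated, and $\sigma=\mu V$ is exact, as Eq. (6) requires. For $d<4$ no divergence remains, and the cutoff can be removed at fixed $V$.

A related argument shows that $\kappa$ has no vertex counterterm in the model of Ref. [5] either (Appendix C). The cancellation seen there at one loop, which was expected to fail at higher order, is exact.

### C. One-loop flow

Appendix A computes the four corrections. Let $\epsilon=4-d$, and let $\Lambda e^{-l}$ be the running cutoff. In terms of $u=\mu^2D(\Lambda e^{-l})^{-\epsilon}/(8\pi^2B\nu^3)$,

$$
\frac{dM}{dl}=-\frac{u\nu^2}{2B},\qquad \frac{d\ln\nu}{dl}=-\frac{3u}4,\qquad \frac{d\ln B}{dl}=-\frac u2,\qquad \frac{d\ln D}{dl}=\frac u4 .\tag{17}
$$

With $w=MB/\nu^2$ the flow closes:

$$
\frac{du}{dl}=\epsilon u+3u^2,\qquad \frac{dw}{dl}=u\left(w-\tfrac12\right).\tag{18}
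$$

Its solution is

$$
u=\frac{u_0e^{\epsilon l}}{f},\qquad 1-2w=(1-2w_0)f^{-1/3},\qquad f=1-\frac{3u_0}{\epsilon}\left(e^{\epsilon l}-1\right).\tag{19}
$$

For any $w_0<1/2$, $M$ changes sign at $f_*=(1-2w_0)^3$. The coupling there is $u=[u_0+\epsilon(1-f_*)/3]/f_*$. For small $u_0$ and $\epsilon$, the sign change thus occurs while the coupling is still weak.

By Eq. (13), the static uniform value of $M$ is $d\sigma_0/d\sigma$, and a tension stops the flow at $Bk^2\sim\sigma$. The zero of $M$ is therefore a turning point of the velocity–density relation at nonzero speed. The flat branch ends before it reaches stall. The mechanism is analogous to that of fluctuation-induced first-order transitions [11].

### D. Solution for widely separated rates: the minimum speed

To reach $d=2$ we take $w_0\to0$, that is, $\nu\to\infty$ at fixed $B$, $T$ and $\mu$. This limit applies, for example, when activators diffuse much faster than the membrane relaxes.

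Introduce $s=t/\nu$, $\mathbf X=\mathbf x/\nu$ and the mean height $\nu\,\mathsf h(\mathbf X,s)$. Let $C(k;\mathbf X,s)$ be the local spectrum of the slope fluctuations. Appendix B shows that the diagrams which survive the limit, at all orders in $\mu$, sum to

$$
\begin{aligned}
\partial_s\mathsf h&=v,\\
\partial_s\Big(v+\frac\mu2\int_{\mathbf k}C\Big)&=\mu v\,\nabla_X^2\mathsf h+\nabla_X^2v,\\
\partial_sC&=2T-2(\mu v+Bk^2)\,C .
\end{aligned}\tag{20}
$$

Write $r=2(\sigma+Bk^2)$. A uniform stationary state has $C=2T/r$, which gives the equation of state

$$
\sigma_0=\Phi(\sigma)\equiv\sigma+\frac{\mu^2T}2\int_{\mathbf k}\frac1{\sigma+Bk^2}.\tag{21}
$$

Its derivative is $\Phi'=1-I$. For $d<4$, with the cutoff removed,

$$
I=2\mu^2T\int_{\mathbf k}\frac1{r^2}=\Big(\frac{\sigma_*}\sigma\Big)^{(4-d)/2},\qquad \sigma_*^{(4-d)/2}=\frac{\mu^2T\,\Gamma(2-d/2)}{2(4\pi B)^{d/2}}.\tag{22}
$$

So $\Phi$ is convex, with its minimum at $\sigma_*>0$. For $\sigma_0<\Phi(\sigma_*)$ there is no flat stationary state. We show below that solutions with $\sigma<\sigma_*$ are unstable. The physical branch therefore ends, with a square-root singularity, at $V_*=\sigma_*/\mu$. In two dimensions,

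$$
V_*=\frac{\mu T}{8\pi B}=\frac{\rho_0a_h^3D_\phi}{8\pi(\nu_h+\nu_\phi)(\nu_h\nu_\phi+a_hc_\phi)}.\tag{23}
$$

As a check, take $\epsilon\to0$ and $k^2=\sigma_*/B$. Equation (22) becomes $\mu^2Tk^{-\epsilon}=16\pi^2B^2\epsilon$. The condition $f=f_*$ in Eq. (19) gives the same result when $w_0\to0$ and $\Lambda\to\infty$.

Beyond the end point the uniform dynamics runs away. Take $\sigma_0<\Phi(\sigma_*)$, a finite cutoff, and $C=0$ initially. Then $\dot C=\partial_sC$ starts positive and obeys $\partial_s\dot C=-r\dot C+\mu^2C\int_{\mathbf k}\dot C$. It stays positive, so $\sigma$ decreases.

If $\sigma$ were bounded below, monotone convergence would produce a solution of Eq. (21), and there is none. Once $\sigma<-2B\Lambda^2$ we have $r<\sigma$, and hence $\partial_s\sigma\le\sigma(\sigma_0-\sigma)$. The slopes then diverge in finite time, which means that the membrane leaves the nearly flat regime.

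### E. Self-excited waves

Perturb a uniform state by a mode $e^{ps+i\mathbf q\cdot\mathbf X}$. The last line of Eq. (20) gives $\delta C=-2\mu C\,\delta v/(p+r)$, and the first two lines then give

$$
p^2\mathcal M(p)+q^2(p+\sigma)=0,\qquad \mathcal M(p)=1-2\mu^2T\int_{\mathbf k}\frac1{r(p+r)}.\tag{24}
$$

For $\sigma<\sigma_*$ we have $\mathcal M(0)=1-I<0$, while $\mathcal M(\infty)=1$. There is then a positive real root at $q=0$, so this branch is unstable.

For $\sigma>\sigma_*$, define $\Delta=\mathcal M(0)-\sigma\mathcal M'(0)$. The sound modes at small $q$ are

$$
p=\pm iq\sqrt{\frac\sigma{\mathcal M(0)}}-\frac{\Delta}{2\mathcal M(0)^2}\,q^2+O(q^3).\tag{25}
$$

Long waves grow when $\Delta<0$.

Conversely, every wavelength is stable when $\Delta>0$. To see this, write Eq. (24) as $F(p)+q^2/p=0$, where $F=p\mathcal M/(p+\sigma)$. The function $F$ is analytic in the right half-plane and tends to $1$ at infinity. On the imaginary axis,

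$$
\operatorname{Re}F(i\omega)=\frac{\omega^2}{\sigma^2+\omega^2}\left[1-2\mu^2T\int_{\mathbf k}\frac{\sigma+r}{r(r^2+\omega^2)}\right]\ge\frac{\omega^2\Delta}{\sigma^2+\omega^2}.\tag{26}
$$

The minimum principle gives $\operatorname{Re}F>0$ for $\operatorname{Re}p\ge0$, $p\ne0$. Since $\operatorname{Re}(q^2/p)\ge0$ there, no root exists in that region.

Differentiating Eq. (22) gives $\sigma\mathcal M'(0)=-\tfrac14\sigma\,dI/d\sigma=(4-d)I/8$. Hence $\Delta=1-(12-d)I/8$, and the waves set in at the speed

$$
V_{\rm w}=\Big(\frac{12-d}8\Big)^{2/(4-d)}V_*,\qquad V_{\rm w}=\tfrac54V_*\quad\text{for }d=2.\tag{27}
$$

The ratio contains no material parameter. A large membrane that is slowed down begins to oscillate at $V_{\rm w}$, although the noiseless equations are linearly stable there. A membrane too small to contain the growing waves stays flat down to $V_*$.

## V. EQUILIBRIUM STRUCTURE OF THE PASSIVE SLIDERS LINE

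Finally, take $V'=0$ and $V\neq0$. In the linear theory both fields scale as $b^{(2-d)/2}$ [5]. A term $\phi^m$ in $V(\rho)$ then has

$$
y_m=2-(m-1)(d-2)/2 .
$$

In particular, $\alpha\phi^2$, which Ref. [5] leaves out of this regime, is relevant for all $d<6$. If $\alpha=0$, the term $\phi^3$ is relevant for $d<4$.

Every other nonlinearity either contains at least two gradients or multiplies a noise. It has $y\le(2-d)/2$ for $d\ge2$. This class includes the infinitely many operators that become marginal at $d=2$.

In the comoving frame, with $P(\phi)=V(\rho_0+\phi)-V(\rho_0)$, the minimal model is

$$
\partial_th=P(\phi)+\nu_h\nabla^2h-c_h\nabla^2\phi+\sqrt{2D_h}\,\xi_n,\qquad \partial_t\phi=a_\phi\nabla^2h+\nu_\phi\nabla^2\phi .\tag{28}
$$

Define $\psi=a_\phi h+\nu_\phi\phi$, $\Theta=a_\phi^2D_h/\nu$ and $B_1=\nu_h\nu_\phi+a_\phi c_h$. Linear stability requires $B_1>0$. Direct substitution gives

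$$
\partial_t\phi=-\frac{\delta E}{\delta\psi},\qquad \partial_t\psi=\frac{\delta E}{\delta\phi}-\nu\frac{\delta E}{\delta\psi}+\sqrt{2\nu\Theta}\;\xi_n,\tag{29}
$$

where

$$
E=\int d^dx\left[\tfrac12(\nabla\psi)^2+\tfrac12B_1(\nabla\phi)^2+\mathcal U(\phi)\right],\qquad \mathcal U'=a_\phi P .\tag{30}
$$

The Hamiltonian part of Eq. (29) preserves $E$ and phase-space volume. The remainder obeys detailed balance at temperature $\Theta$. Thus, for any confining $\mathcal U$ and with a cutoff, $e^{-E/\Theta}$ at fixed $\int\phi$ is exactly stationary. The activators form a Landau–Ginzburg fluid whose chemical potential is proportional to the membrane velocity, and $\psi$ is an independent free field.

If $\alpha\ne0$, then $\mathcal U\simeq a_\phi\alpha\phi^3/6$ lies below its tangent on one side of $\phi=0$. The line $a_h=0$ is therefore a spinodal. At weak noise and for $d\ge2$, the minimal model separates into two phases before reaching it. To leading order in the noise, the coexisting densities follow from the equal-area construction on $V(\rho)$.

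A true critical point occurs at $V'=V''=0$ with $VV'''>0$. By Eq. (30), its statics are those of the Ising class. Number fluctuations scale as $\delta N^2\sim L^{d+2-\eta}$, with $\eta$ the Ising exponent, in place of the $L^{d+2}$ of Ref. [5].

For the dynamics we eliminate $\psi$. The nonzero modes obey

$$
(-\nabla^2)^{-1}\partial_t^2\phi+\nu\,\partial_t\phi=-\frac{\delta E}{\delta\phi}-\sqrt{2\nu\Theta}\;\xi_n .\tag{31}
$$

This is model A with a nonlocal inertia. Such dynamics is known from isotropic elastic transitions and isothermal compressible fluids [12,13].

A nonlocal term receives no counterterm. At the model A fixed point its relative size is $\omega^2k^{-2}/k^{2-\eta}\sim k^{2z-4+\eta}$. To order $\epsilon^2$, $\eta=\epsilon^2/54$ and $z=2+[6\ln(4/3)-1]\eta$ [14], so this ratio vanishes at small $k$. Near $d=4$ the model A fixed point is therefore stable in the covariant theory, even though the activators are conserved.

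## VI. DISCUSSION AND CONCLUSIONS

Rotational invariance turns the phase diagram of an active membrane into a statement about the curve $V(\rho)$. A double zero is an exactly solvable critical point. An extremum is a spinodal, and a stationary inflection point with $VV'''>0$ is an Ising point. In the limits that we control, a simple zero cannot be reached along the flat branch.

The last result gives the most direct test. For independent activators with $\nu_\phi\gg\nu_h$ and $c_\phi=0$, Eq. (23) reads $V_*=\rho_0^2a_h^3/(8\pi\nu_h\nu_\phi)$. This applies at weak noise, where $T\ll B$. Lateral waves should appear spontaneously once a load reduces the speed to $\tfrac54V_*$.

At stall the height and density modes coalesce, as they do at critical exceptional points. Enhanced fluctuations below four dimensions [15] and fluctuation-induced first-order transitions [16] have been found at such points in other models. In the membrane, geometry fixes both the interaction and the sign of the feedback.

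Several questions remain open. We have established the minimum speed for $w_0\to0$ in any $d<4$, and at one loop for $w_0<1/2$ near $d=4$. We have not treated finite $w_0$ in $d=2$, or the runaway flow at $w_0\ge1/2$, or the state reached after the instability. On the sliders line, the Gibbs measure is exact for Eq. (28) in every dimension, but we have shown the omitted terms to be irrelevant only near the upper critical dimensions. The active KPZ regime below $d=4/3$ is also unsolved.

## APPENDIX A: ONE-LOOP CORRECTIONS AT STALL

Write $h=\bar h+\zeta$, and set $U=\partial_t\bar h$ and $K=\nabla^2\bar h$. By Eq. (13), fluctuations add $\mu(\nabla\cdot\mathbf J-\partial_tQ)$ to the right side of Eq. (12), where

$$
Q=\tfrac12\langle(\nabla\zeta)^2\rangle,\qquad \mathbf J=\langle\dot\zeta\,\nabla\zeta\rangle .
$$

At one loop these averages are computed from the linear equation

$$
\ddot\zeta=(\nu\nabla^2+\mu K)\dot\zeta+(\mu U\nabla^2-B\nabla^4)\zeta+\sqrt{2D}\,\nabla\cdot\boldsymbol\xi .\tag{A1}
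$$

Let $\gamma=\nu k^2$ and $\Omega=Bk^4$. Without a background, $\langle|\zeta|^2\rangle=T/\Omega$ and $\langle|\dot\zeta|^2\rangle=T$. Let $\ell=\int_{\mathbf k}k^{-4}$ over the momentum shell, which equals $dl/8\pi^2$ in $d=4$. Only the terms $Q\propto U,K$ and $\mathbf J\propto\nabla U,\nabla K$ diverge, so we may take $U$ and $K$ static.

For a uniform background, $\langle|\zeta|^2\rangle=Dk^2/[(\gamma-\mu K)(\Omega+\mu Uk^2)]$. To first order,

$$
\delta Q=\frac{\mu T\ell}{2B}\Big(\frac K\nu-\frac UB\Big).\tag{A2}
$$

For the current, take $U,K\propto e^{i\mathbf q\cdot\mathbf x}$ and $\mathbf k_{1,2}=\pm\mathbf k+\mathbf q/2$. Define $A=\langle\zeta_1\zeta_2\rangle$, $Y=\langle\dot\zeta_1\zeta_2\rangle$ and $Z=\langle\dot\zeta_1\dot\zeta_2\rangle$. Stationarity gives $\langle\zeta_1\dot\zeta_2\rangle=-Y$ and

$$
\begin{aligned}
Z-\gamma_1Y-\Omega_1A&=\mu UTk_2^2/\Omega_2,\\
Z+\gamma_2Y-\Omega_2A&=\mu UTk_1^2/\Omega_1,\\
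(\gamma_1+\gamma_2)Z-(\Omega_1-\Omega_2)Y&=2\mu KT .
\end{aligned}\tag{A3}
$$

Eliminating $A$ from the first two lines gives

$$
(\gamma_1\Omega_2+\gamma_2\Omega_1)Y=\mu UT(k_1^2-k_2^2)-(\Omega_1-\Omega_2)Z .
$$

To leading order in $q$ we have $Z=\mu KT/\gamma$, and so $Y=\mu T(\mathbf k\cdot\mathbf q)(U-2BK/\nu)/(\nu Bk^6)$. The angular average in $d=4$ yields

$$
\mathbf J=\int_{\mathbf k}i\mathbf k_2Y=-\frac{\mu T\ell}{4\nu B}\,\nabla\Big(U-\frac{2B}\nu K\Big).\tag{A4}
$$

The noise correction comes from the fluctuations of $\int\dot\zeta\nabla\zeta$. Each pair $\pm\mathbf k$ contributes through the Wronskian $\dot\zeta\zeta^*-\zeta\dot\zeta^*$, whose correlation decays as $e^{-\gamma|t|}$. Therefore

$$
\delta D=\mu^2\int_{\mathbf k}\frac{k^2}4\,\frac{T^2}{\Omega\gamma}=\frac{\mu^2T^2\ell}{4B\nu}.\tag{A5}
$$

Inserting Eqs. (A2) and (A4) in $\mu(\nabla\cdot\mathbf J-\partial_tQ)$ gives

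$$
\delta M=-\frac{\mu^2T\ell}{2B^2},\qquad \delta\nu=-\Big(\frac12+\frac14\Big)\frac{\mu^2T\ell}{B\nu},\qquad \delta B=-\frac{\mu^2T\ell}{2\nu^2}.\tag{A6}
$$

Dividing the equation of motion by $M$ shows that Eqs. (A5) and (A6) are unchanged for $M\ne1$. Together they give Eq. (17).

## APPENDIX B: DIAGRAMS IN THE LIMIT $w_0\to0$

Expand about a state of tension $\sigma>0$, and use the time $s=t/\nu$. The vertex becomes $(\mu/\nu)\,\tilde v\,\partial_sh\nabla^2h$. The response propagator is

$$
R=\left[-\omega^2/\nu^2+k^2(\sigma+Bk^2-i\omega)\right]^{-1},
$$

and the correlator is $2Tk^2|R|^2$. Call a line *short* if $k=O(1)$ and *long* if $k=O(1/\nu)$. Short lines are $O(1)$ and long lines are $O(\nu^2)$.

Assign a factor $\nu$ to each end of a long line. External legs are long and carry the same factor in the normalization of Eq. (20). There are then three kinds of vertex:

- With three long legs, the weight is $\nu^{-1}\nu^{-2}\nu^3=1$, where $\nu^{-2}$ comes from the Laplacian.
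- With one long leg, the weight is at most $\nu^{-1}\nu=1$.
- With no long leg, the weight is $\nu^{-1}$. Such vertices occur in pairs, since they are the only ones with an odd number of short legs.

Momentum conservation excludes exactly two long legs. Each integral over a long wavevector costs $\nu^{-d}$. A loop at an intermediate wavevector contributes $\int d^dk\,(\nu k)^{-2}$, which interpolates between $\nu^{-d}$ and $\nu^{-2}$.

Large frequencies supply no compensating power of $\nu$. Along a closed path, each vertex gives at most one power of $\omega$, a response line gives $\omega^{-1}$, and a correlator gives $\omega^{-2}$. By causality, every nonvanishing closed path contains a correlator. The frequency integrals thus grow at most logarithmically.

The leading diagrams are therefore trees of long lines joined by simple rings of short lines. All others are smaller by $\nu^{-\min(d,2)}$, up to logarithms, at fixed $\mathbf X$ and $s$ and away from the thresholds.

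On a ring, a long $h$ leg contributes at leading order only through $\partial_sh$. It replaces $\sigma$ by the local tension $\mu v(\mathbf X,s)$. The rings thus describe Gaussian modes obeying

$$
\partial_s\zeta_{\mathbf k}=-(\mu v+Bk^2)\zeta_{\mathbf k}+\sqrt{2T}\,\xi_{\mathbf k}/k .
$$

With $C=k^2\langle|\zeta_{\mathbf k}|^2\rangle$, this gives the last line of Eq. (20).

A long $\tilde v$ leg contributes only through the $\omega_0$ term of Eq. (15), since $k_0=O(1/\nu)$. This produces $\tfrac\mu2\partial_s\int_{\mathbf k}C$. The trees generate the deterministic equation for the mean height, in which $B\nabla^4h$ is smaller by $\nu^{-2}$. This gives the first two lines of Eq. (20).

## APPENDIX C: NON-RENORMALIZATION OF $\kappa$

The curvotactic model of Ref. [5] has the nonlinearity $\tfrac\lambda2(\nabla h)^2$ in $\partial_th$. In $\partial_t\phi$ it has

$$
\nabla\cdot\left\{\lambda\phi\nabla h+\kappa\left[\tfrac12\nabla(\nabla h)^2-\nabla h\nabla^2h\right]\right\}.
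$$

The $\kappa$ term equals $\kappa[(\partial_a\partial_bh)^2-(\nabla^2h)^2]$. Taken alone, such a vertex is known to be unrenormalized [17]. To include $\lambda$ we use time-dependent tilts, as is done for the KPZ equation [18].

Translate all fields by $\mathbf x\to\mathbf x+\lambda\mathbf b(t)$, and add $\dot{\mathbf b}\cdot\mathbf x+c(t)$ to $h$. The action changes only by a term linear in the response field $\tilde h$, which does not affect irreducible loops. The loop parts of the growth rate and of the current are averages of products of fluctuations. Under the transformation they are merely translated.

At $d=4$, after subdivergences are removed, their divergent parts are local polynomials of dimension at most $2$ and $3$ respectively. At any given point we can choose $\mathbf b$ and $c$ so that $h$, $\nabla h$, $\partial_th$ and $\partial_t\nabla h$ vanish. The only nonconstant scalars left are $\phi$ and $\nabla^2h$. The only vectors left are $\nabla\phi$ and $\nabla\nabla^2h$. With two response fields, power counting allows only $(\nabla\tilde\phi)^2$.

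These counterterms are all bilinear and respect the symmetry, so the argument repeats at the next order. Neither $\lambda$ nor $\kappa$ has a vertex counterterm at any order.

## REFERENCES

[1] J. Prost and R. Bruinsma, Europhys. Lett. **33**, 321 (1996).

[2] S. Ramaswamy, J. Toner and J. Prost, Phys. Rev. Lett. **84**, 3494 (2000).

[3] N. S. Gov and A. Gopinathan, Biophys. J. **90**, 454 (2006).

[4] A. Maitra, P. Srivastava, M. Rao and S. Ramaswamy, Phys. Rev. Lett. **112**, 258101 (2014).

[5] F. Cagnetta, V. Škultéty, M. R. Evans and D. Marenduzzo, arXiv:2104.06762.

[6] F. Cagnetta, V. Škultéty, M. R. Evans and D. Marenduzzo, arXiv:2104.06764.

[7] D. Jana, A. Haldar and A. Basu, arXiv:2503.06245 and arXiv:2609.17716.

[8] M. Marsili, A. Maritan, F. Toigo and J. R. Banavar, Rev. Mod. Phys. **68**, 963 (1996).

[9] W. Cai and T. C. Lubensky, Phys. Rev. E **52**, 4251 (1995).

[10] R. L. Dobrushin and P. Major, Z. Wahrsch. verw. Gebiete **50**, 27 (1979).

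[11] S. Coleman and E. Weinberg, Phys. Rev. D **7**, 1888 (1973); B. I. Halperin, T. C. Lubensky and S.-k. Ma, Phys. Rev. Lett. **32**, 292 (1974).

[12] R. Folk, H. Iro and F. Schwabl, Phys. Rev. B **20**, 1229 (1979).

[13] M. Gross and F. Varnik, arXiv:1208.4794.

[14] P. C. Hohenberg and B. I. Halperin, Rev. Mod. Phys. **49**, 435 (1977).

[15] R. Hanai and P. B. Littlewood, arXiv:1908.03243.

[16] C. P. Zelle, R. Daviet, A. Rosch and S. Diehl, arXiv:2304.09207.

[17] M. A. Luty, M. Porrati and R. Rattazzi, J. High Energy Phys. 09 (2003) 029.

[18] L. Canet, H. Chaté, B. Delamotte and N. Wschebor, Phys. Rev. E **84**, 061128 (2011).
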